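\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\wgt}{\mathtt{wgt}}
\newcommand{\lex}{\leq_{\mathrm{lex}}}

\begin{document}
\title[Complete c.e.\ sets of low prefix-free complexity]{Complete computably enumerable sets of low initial segment complexity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barmpalias proved that, given finitely many computably enumerable sets that are not $K$-trivial, some Turing complete computably enumerable set has strictly lower initial segment prefix-free complexity than each of them. We give a short, self-contained proof. The non-triviality of each given set is turned, by a single inequality, into a sequence of finite sets of stages. A dump construction along these stages then produces the complete set. The same argument applies to c.e.\ reals, and to infinite uniformly c.e.\ sequences of them.
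\end{abstract}
\maketitle

\section{Introduction}
A set whose initial segments are as easy to describe as their lengths cannot compute the halting problem \cite{DHNS}. Barmpalias \cite{Bar13} showed that among the computably enumerable (c.e.) sets this is the only obstruction: there are complete sets below every non-trivial level of complexity that a c.e.\ set attains. The purpose of this paper is to give a simpler proof of his theorem.

We recall the background in Section \ref{ss:back} and state the results in Section \ref{ss:results}. Section \ref{ss:appl} lists some applications, and Section \ref{ss:related} compares the argument with earlier work. Section \ref{s:prelim} sets up the terminology and states the main lemma, which is proved in Section \ref{s:cuts}. Section \ref{s:main} derives the theorem from it.

\subsection{Kolmogorov complexity and relative randomness}\label{ss:back}
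Fix an optimal prefix-free machine $U$. A \emph{description} of a string $\rho$ is a string $\sigma$ with $U(\sigma)=\rho$, and $K(\rho)$ is the least length of one. We write $K(n)$ for $K(0^n)$. Sets are identified with infinite binary sequences, and $X\restr_n$ consists of the bits $X(0),\dots,X(n-1)$. Following Downey, Hirschfeldt and LaForte \cite{DHL}, let
\[
X\leq_K Y \iff \exists c\,\forall n\ \big(K(X\restr_n)\leq K(Y\restr_n)+c\big),
\]
and let $X<_K Y$ mean that $X\leq_K Y$ and $Y\not\leq_K X$. The least degree of this preorder consists of the \emph{$K$-trivial} sequences, those with $K(X\restr_n)\leq K(n)+O(1)$.

A \emph{c.e.\ real} is a sequence $A$ that is the bitwise limit of a uniformly computable sequence $(A_t)$ with $A_t\lex A_{t+1}$ for all $t$, where $\lex$ is the lexicographic order. We call $(A_t)$ an \emph{approximation} to $A$. Every c.e.\ set is a c.e.\ real. A sequence $(A^i)$ of reals is \emph{uniformly c.e.}\ if it has approximations that are computable uniformly in $i$.

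\subsection{Motivation and results}\label{ss:results}
The following statement combines the two main results of \cite{Bar13}. His Theorem 1.1 is the case $A=D$, and his Theorem 1.2 is the general case.

\begin{thm}[Barmpalias]\label{th:bar}
If $A$ and $D$ are c.e.\ sets and neither is $K$-trivial, then some c.e.\ set $B\equiv_T\emptyset'$ satisfies $B<_K A$ and $B<_K D$.
\end{thm}

In our argument the number of given sets makes no difference, and neither does the distinction between c.e.\ sets and c.e.\ reals. We therefore prove the following stronger statement.

\begin{thm}\label{th:main}
Let $(A^i)_{i\in\Nat}$ be a uniformly c.e.\ sequence of reals, none of which is $K$-trivial. Then some c.e.\ set $B\equiv_T\emptyset'$ satisfies $B<_K A^i$ for every $i$.
\end{thm}

Theorem \ref{th:bar} is the case of the sequence $A,D,D,\dots$, and any finite collection is handled in the same way. Apart from the basic properties of $K$, the proof uses only the Kraft--Chaitin theorem and the limit lemma.

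\subsection{Applications}\label{ss:appl}
No Turing complete set is $K$-trivial \cite{DHNS}. So the set $B$ of Theorem \ref{th:main} has nonzero $K$-degree, and we get the following.

\begin{coro}\label{co:lower}
Every uniformly c.e.\ sequence of reals that are not $K$-trivial has a nonzero lower bound in the $K$-degrees, and this bound contains a c.e.\ set. In particular, neither the c.e.\ sets nor the c.e.\ reals have minimal pairs in the $K$-degrees.
\end{coro}

The second sentence is the answer given in \cite{Bar13} to a question from \cite{DH,MS}. In that paper, reals are first replaced by sets with the help of Nies' theorem that $K$-triviality is invariant under Turing equivalence \cite{Nies05}. This step is not needed here.

\subsection{Related work}\label{ss:related}
The only earlier proof of Theorem \ref{th:bar} that we know is the original one. It is a finite injury argument in which each movable marker builds an auxiliary machine, and this machine is discarded whenever the marker is injured. The weight of the main machine is bounded through an infinite system of nested decanters. The case of two sets needs a second construction with additional parameters, and strictness is deduced from the downward density of the c.e.\ $K$-degrees.

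We keep three ideas from \cite{Bar13}, which in turn relates its method to earlier work on the $LK$-degrees such as \cite{Bar10}. A process is shown to stop because it would otherwise witness that the given set is $K$-trivial. Only the descriptions that are still \emph{active} have to be paid for. Finally, the first reuse of a description can be treated as free.

The new step is to separate the use of non-triviality from the coding. Lemma \ref{le:cuts} concerns one real, does not mention $B$, and produces a finite set of stages with a property that persists when more stages are added. We can therefore combine several reals by taking a union. Completeness and strictness are also obtained by adding stages. No machine is ever restarted, and one geometric series replaces the decanters.

The other ingredients are familiar. The proof of Lemma \ref{le:cuts}(b) is the cost function argument of \cite{DHNS}, applied to an additive cost function as in \cite{NiesCost}. The inequality \eqref{eq:rule} is close in spirit to the fact, discussed in \cite{BarOmega}, that the settling time of a c.e.\ set that is not $K$-trivial speeds up the approximation to Chaitin's $\Omega$. The set $B$ is built by a dump construction, in the tradition of Dekker's deficiency sets \cite{Dek}. Long constant blocks are used to lower complexity, as in \cite{CM}.

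\section{Preliminaries}\label{s:prelim}
All intervals are intervals of integers.

\subsection{Prefix-free machines}
The \emph{weight} of a set $S$ of strings is $\wgt(S)=\sum_{\sigma\in S}2^{-|\sigma|}$. The domain of $U$ has weight at most $1$. A \emph{request} is a pair $\langle\rho,\ell\rangle$ of a string and a number, and it has weight $2^{-\ell}$. We use the Kraft--Chaitin theorem (see \cite{DH}) in the following form: if $L$ is a c.e.\ set of requests of finite total weight, then there is a constant $c$ such that $K(\rho)\leq\ell+c$ for all $\langle\rho,\ell\rangle\in L$.

\subsection{Active descriptions}\label{ss:active}
Fix a c.e.\ real $A$ with an approximation $(A_t)$. For $\sigma$ in the domain of $U$ let $n_\sigma=|U(\sigma)|$. We say that $\sigma$ is \emph{issued} at the least stage $t>\max\{n_\sigma,|\sigma|\}$, if there is one, such that
\[
U(\sigma)\text{ halts within $t$ steps}\qquad\text{and}\qquad U(\sigma)\lex A_t\restr_{n_\sigma}.
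\]
This stage is denoted by $u_\sigma$. From $t$ we can compute the finite set of descriptions issued by stage $t$. Let $w_t$ be its weight, so that $w_0\leq w_1\leq\dots\leq 1$.

An issued description $\sigma$ is \emph{active at stage $t$} if $t\geq u_\sigma$ and the approximation to $A\restr_{n_\sigma}$ is constant on the stages in $[u_\sigma,t]$. Clearly every description of $0^n$ is issued. Moreover:
\begin{equation}\label{eq:true}
\text{every description $\sigma$ of $A\restr_n$ is issued, and is active at all $t\geq u_\sigma$.}
\end{equation}
Indeed, $\sigma$ is issued because $A_t\restr_n$ converges to $U(\sigma)$. For $t\geq u_\sigma$ we have $U(\sigma)\lex A_{u_\sigma}\restr_n\lex A_t\restr_n\lex A\restr_n=U(\sigma)$, so these strings are all equal.

\subsection{Cuts}
We say that a set $C\subseteq\Nat$ \emph{cuts} an issued description $\sigma$ if
\[
C\cap[n_\sigma,u_\sigma]\neq\emptyset .
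\]
Any superset of $C$ then cuts $\sigma$ as well.

\begin{lem}\label{le:cuts}
Uniformly in an approximation to a c.e.\ real $A$ and a rational $\epsilon>0$, there is a computable set $C$ such that:
\begin{itemize}
\item[(a)] for every $t$, the descriptions that are active at stage $t$ and not cut by $C$ have weight at most $\epsilon$;
\item[(b)] if $A$ is not $K$-trivial, then $C$ is finite.
\end{itemize}
\end{lem}

Uniformity means that we obtain a decision procedure for $C$. We do not obtain a bound on its elements.

\section{Proof of Lemma \ref{le:cuts}}\label{s:cuts}

\subsection{Construction of $C$}
For $s<t$ let $d(s,t)$ be the largest $m\leq s$ such that $A_s\restr_m=A_t\restr_m$. Let $s_0=0$, and let $s_{j+1}$ be the least $t>s_j$ such that
\begin{equation}\label{eq:rule}
w_t-w_{s_j}\ \geq\ \epsilon\cdot\big(w_{s_j}-w_{d(s_j,t)}\big).
\end{equation}
If there is no such $t$, the sequence ends and we write $s_{j+1}=\infty$. Let $C$ be the set of the finite $s_j$. To decide whether $t\in C$ it suffices to run this process up to stage $t$.

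Informally, the bracket in \eqref{eq:rule} is the price of the changes in $A$ since the last cut, for someone who is trying to show that $A$ is $K$-trivial. We cut again as soon as the newly issued weight reaches an $\epsilon$-fraction of this price.

\subsection{Verification}
\begin{proof}[Proof of \textup{(a)}]
Fix $t$. Since $0\in C$, each description $\sigma$ that is active at $t$ and not cut by $C$ satisfies
\[
s_j<n_\sigma<u_\sigma<s_{j+1}
\]
for some $j$. Let $S_j$ be the set of such descriptions for a given $j$, and let $J=\{j: S_j\neq\emptyset\}$. For $j\in J$ let $v_j\leq t$ be the last stage at which a member of $S_j$ is issued, and let $e_j=d(s_j,v_j)$. As $s_j<v_j<s_{j+1}$, inequality \eqref{eq:rule} fails at stage $v_j$. Hence
\[
\wgt(S_j)\ \leq\ w_{v_j}-w_{s_j}\ <\ \epsilon\cdot(w_{s_j}-w_{e_j}).
\]
Suppose that $j<k$ are in $J$, and take $\sigma\in S_j$. Then $n_\sigma<u_\sigma<s_k<v_k\leq t$. Since $\sigma$ is active at $t$, the approximation to $A\restr_{n_\sigma}$ is the same at stages $s_k$ and $v_k$. So $e_k\geq n_\sigma>s_j$. The intervals $(e_j,s_j]$ for $j\in J$ are therefore pairwise disjoint, and
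\[
\sum_{j\in J}\wgt(S_j)\ \leq\ \epsilon\cdot\sum_{j\in J}(w_{s_j}-w_{e_j})\ \leq\ \epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Suppose that $C$ is infinite, and let $d_j=d(s_j,s_{j+1})$. For each $j$ and each $\sigma$ with $d_j<u_\sigma\leq s_{j+1}$, enumerate the request $\langle A_{s_{j+1}}\restr_{n_\sigma},|\sigma|\rangle$. By \eqref{eq:rule}, the total weight of these requests is at most
\[
\sum_j (w_{s_{j+1}}-w_{d_j})\ \leq\ (1+1/\epsilon)\cdot\sum_j (w_{s_{j+1}}-w_{s_j})\ \leq\ 1+1/\epsilon .
\]
Given $n$, let $\sigma$ be a shortest description of $0^n$. We have $d_0=0$, and $d_j\to\infty$ because $(A_t)$ converges. So there is a largest $j$ with $d_j<u_\sigma$. Then $u_\sigma\leq d_{j+1}\leq s_{j+1}$, so the request $\langle A_{s_{j+1}}\restr_n,K(n)\rangle$ is enumerated. For every $k>j$ we have $d_k\geq u_\sigma>n$, and hence $A_{s_k}\restr_n=A_{s_{k+1}}\restr_n$. It follows that $A_{s_{j+1}}\restr_n=A\restr_n$. By the Kraft--Chaitin theorem, $A$ is $K$-trivial.
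\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:main}

\subsection{Parameters of the construction}
Fix a computable enumeration $(\emptyset'_t)$ of $\emptyset'$. Let $h(x)$ be the least $m$ such that
\begin{itemize}
\item $\emptyset'_m\restr_x=\emptyset'\restr_x$, and
\item for each $i\leq x$ there is $n\leq m$ with $K(A^i\restr_n)>K(n)+3x$.
\end{itemize}
The function $h$ is total because no $A^i$ is $K$-trivial, and it is computable from $\emptyset'$. By the limit lemma it has a computable approximation $h_t(x)$, and we may assume that $h_t(x)\leq t$. Let $H_x$ consist of $0$ and the stages $t>0$ with $h_t(x)\neq h_{t-1}(x)$. This set is finite, and its largest element $t$ satisfies $h(x)=h_t(x)\leq t$.

Let $C^i_x$ be the set given by Lemma \ref{le:cuts} for $A^i$ and $\epsilon=2^{-x}$, and put
\[
C_x=H_x\cup C^0_x\cup\dots\cup C^x_x .
\]
The sets $C_x$ are finite and uniformly computable, and $\max C_x\geq h(x)$.

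\subsection{Construction of $B$}
Let $B_0=\emptyset$. At stage $t>0$ look for the least $x<t$ such that $x\notin B_{t-1}$ and $t\in C_x$. If there is one, we say that $x$ \emph{acts} and let $B_t=B_{t-1}\cup(x,t]$. Otherwise let $B_t=B_{t-1}$. Let $B=\bigcup_t B_t$.

\subsection{Verification}
We begin with an observation:
\begin{equation}\label{eq:fill}
\text{if $c\in C_x$ and $x\notin B_c$, then $(x,c]\subseteq B_c$.}
\end{equation}
This is trivial if $c\leq x$. Otherwise some number $\leq x$ acts at stage $c$. It must be $x$, since a smaller number would put $x$ into $B_c$.

\begin{lem}\label{le:gaps}
The complement of $B$ is infinite, and $(x,h(x)]\subseteq B$ for each $x\notin B$.
\end{lem}
\begin{proof}
Clearly $0\notin B$. Let $x\notin B$ and $m=\max(C_x\cup\{x\})$. By \eqref{eq:fill} we have $(x,h(x)]\subseteq(x,m]\subseteq B_m$. It remains to show that $m+1\notin B$. This number could only be enumerated by some $y\leq m$ acting at a stage $t>m$. But $y<x$ would put $x$ into $B$, while $y=x$ cannot act as $t\notin C_x$, and each $y\in(x,m]$ is already in $B_{t-1}$.
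\end{proof}

\begin{lem}\label{le:complete}
We have $\emptyset'\leq_T B$, and $A^i\not\leq_K B$ for every $i$.
\end{lem}
\begin{proof}
Given $k$, use $B$ to find numbers $x,x'\notin B$ with $k<x<x'$. By Lemma \ref{le:gaps} we have $x'>h(x)$, so $k\in\emptyset'$ if and only if $k\in\emptyset'_{x'}$.

For the second claim, let $x\geq i$ be outside $B$, and take $n\leq h(x)$ such that $K(A^i\restr_n)>K(n)+3x$. By Lemma \ref{le:gaps}, the string $B\restr_n$ is a prefix of the sequence that consists of $B\restr_{x+1}$ followed by 1s. Hence
\[
K(B\restr_n)\ \leq\ K(n)+K(B\restr_{x+1})+O(1)\ \leq\ K(n)+2x+O(1).
\]
So $K(A^i\restr_n)-K(B\restr_n)\geq x-O(1)$, and $x$ can be taken arbitrarily large.
\end{proof}

\begin{lem}\label{le:below}
We have $B\leq_K A^i$ for every $i$.
\end{lem}
\begin{proof}
Fix $i$, and let the terms of Section \ref{s:prelim} refer to $A^i$. Enumerate requests of two kinds.
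\begin{itemize}
\item[(1)] For each issued $\sigma$, request $\langle\rho,|\sigma|\rangle$ for the first value $\rho$ taken by $B_t\restr_{n_\sigma}$ at stages $t\geq u_\sigma$, and also for the second value if there is one.
\item[(2)] When a number $x$ enters $B$, say at stage $t$, request $\langle B_t\restr_{n_\sigma},|\sigma|\rangle$ for each $\sigma$ that is active at $t$ and not cut by $C_x$.
\end{itemize}
The requests in (1) have weight at most $2$. Each $x$ enters $B$ at most once, and its requests in (2) have weight at most $1$. If $x\geq i$ then $C_x\supseteq C^i_x$, so by Lemma \ref{le:cuts}(a) they have weight at most $2^{-x}$. The total weight is thus at most $2+i+\sum_x 2^{-x}<\infty$.

Given $n$, let $\sigma$ be a shortest description of $A^i\restr_n$. By \eqref{eq:true} it is issued, and it is active at all stages from $u_\sigma$ on. By the Kraft--Chaitin theorem it suffices to show that $\langle B\restr_n,|\sigma|\rangle$ is requested.

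If the approximation to $B\restr_n$ changes at most once after stage $u_\sigma$, this request is made in (1). Otherwise let $r<t$ be the last two stages at which it changes, so that $n<u_\sigma<r<t$. Let $x$ be the number that acts at stage $r$. Then $x<n$, $x\notin B_r$ and $(x,n)\subseteq B_r$. We check two things.

First, $C_x$ does not cut $\sigma$. If $c\in C_x\cap[n,u_\sigma]$, then \eqref{eq:fill} gives $(x,n)\subseteq B_c\subseteq B_{r-1}$. The action of $x$ at stage $r$ would then not have changed $B\restr_n$.

Second, $x$ enters $B$ at stage $t$. Since $(x,n)\subseteq B_r$, any number below $n$ that enters $B$ at stage $t$ is at most $x$. So the number that acts at stage $t$ is less than $x$, and $x\in B_t$. Also $x\notin B_{t-1}$, because $B_{t-1}\restr_n=B_r\restr_n$.

Hence $\langle B_t\restr_n,|\sigma|\rangle$ is requested in (2), and $B_t\restr_n=B\restr_n$.
\end{proof}

The set $B$ is c.e., so Lemmas \ref{le:complete} and \ref{le:below} give $B\equiv_T\emptyset'$ and $B<_K A^i$ for all $i$. This completes the proof of Theorem \ref{th:main}, and hence of Theorem \ref{th:bar}.

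\section{Concluding remarks}
Neither uniformity nor enumerability can be dropped from Theorem \ref{th:main}. Without uniformity we could list all c.e.\ sets that are not $K$-trivial, and $B$ would have to lie strictly below itself. As for enumerability, Barmpalias and Vlek \cite{BV} constructed a $\Delta^0_2$ set that is not $K$-trivial and has only $K$-trivial c.e.\ sets below it in $\leq_K$. Our proof uses the monotonicity of the approximations in just one place, namely \eqref{eq:true}. It does not settle the question from \cite{Bar13} of whether two $\Delta^0_2$ sets can form a minimal pair in the $K$-degrees.

\end{document}
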